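\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\Tr}{\mathrm{Tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Totally Invariant Cycles: Singular Varieties and Wild Degrees]
{Bounds for Totally Invariant Cycles on Singular Varieties and in Wild Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Luo bounded the total degree of the totally-periodic subvarieties of an int-amplified endomorphism, assuming that the variety is smooth and that the degree is invertible in the ground field. We extend their bound to normal varieties, and we prove bounds for degrees divisible by the characteristic $p$. For a $q$-polarized endomorphism of a fixed polarized projective variety, with $q$ not a power of $p$, the total degree is bounded in terms of the $p$-part of $q$ alone. No separability is required. Separable endomorphisms of $\mathbf P^n$ show that the bound must grow at least like this $p$-part.
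\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$. Varieties and subvarieties are integral, and points are closed.

\medskip

Let $f$ be a finite surjective endomorphism of a projective variety $X$ of dimension $n\geq1$. A subvariety $V\subseteq X$ is \emph{totally-periodic} if $f^{-b}(V)=V$ as sets for some $b\geq1$, and \emph{totally invariant} if one can take $b=1$. The map $f$ is \emph{int-amplified} if $f^*H-H$ is ample for some ample divisor $H$ \cite{Men20}.

Over $\mathbb C$, totally-periodic subvarieties obstruct the equidistribution of preimages, and their finiteness goes back to Dinh--Sibony \cite{DS03,DS08}. Meng--Zhang proved finiteness for int-amplified endomorphisms of degree invertible in $k$ \cite[Proposition~3.6]{MZ20}. Gignac studied the polarized case in arbitrary characteristic by means of local multiplicities, and pointed out that the complex techniques can fail in the presence of inseparability \cite[\S~4]{Gig14}.

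The first uniform bounds concerned divisors and points. Forn\ae ss--Sibony bounded the degree of a totally invariant hypersurface of $\PP^n$ by $n+1$ \cite[Proposition~4.2]{FS94}. Zhang \cite{Zha14} and Zhong \cite{Zho21} bounded the number of totally invariant prime divisors on complex $\mathbb Q$-factorial klt varieties. Favre asked if three is the maximal number of totally invariant points on $\PP^2$ \cite{Fav03}, and Amerik--Campana obtained the bound nine \cite{AC05}.

\medskip

For $1\leq r\leq n$, let $T^r_\infty(X,f)$ be the set of totally-periodic subvarieties of codimension $r$. We put $m:=n-r$ and $\deg_L(V):=(L^m\cdot V)$. Chang--Luo \cite[Theorem~1.1]{CL26} treated all codimensions at once. If $X$ is smooth, $f$ is int-amplified, $\deg(f)$ is invertible in $k$, and $L^{\otimes a}$ is very ample, they showed that
\begin{equation}\label{eq: CL}
a^m\sum_{V\in T^r_\infty(X,f)}\deg_L(V)\leq\sum_{j=0}^m(-1)^j\binom mj h^0(X,L^{\otimes(a(m-j)+1)}).
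\end{equation}
On $\PP^n$ this gives $\binom{n+1}{r}$, which settles Favre's question. For $\PP^n$ in characteristic zero, Luo--Meng have since proved that totally invariant subvarieties are linear \cite{LM26}, and Matsuzawa--Yoshikawa that they are simultaneously coordinate subspaces \cite{MY26}. We know of no bound in all codimensions on singular varieties, and of no uniform bound in all codimensions when $p$ divides $\deg(f)$. This paper treats both situations.

Our first result drops smoothness and replaces the hypothesis on $\deg(f)$ by a local one. Suppose that $X$ is normal. We call $V$ with $f^{-b}(V)=V$ \emph{tame} if the local degree of $f^b$ at some point of $V$ is invertible in $k$. This does not depend on $b$; see Section~\ref{sec: preliminaries}.

\begin{theorem}\label{thm: tame}
Let $X$ be a normal projective variety of dimension $n\geq1$ and $f:X\to X$ an int-amplified endomorphism of any degree. Let $1\leq r\leq n$ and $m=n-r$. Let $L$ be an ample line bundle, let $A_1,\ldots,A_m$ be globally generated line bundles, and let $W$ be the scheme-theoretic intersection of general members of $|A_1|,\ldots,|A_m|$. Then
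$$ \sum_{\substack{V\in T^r_\infty(X,f)\\ V\text{ tame}}}(A_1\cdots A_m\cdot V)\leq h^0\bigl(W,(L\otimes A_1\otimes\cdots\otimes A_m)|_W\bigr). $$
If $\deg(f)$ is invertible in $k$, then every $V\in T^r_\infty(X,f)$ is tame, and the right-hand side equals
$$ \sum_{I\subseteq\{1,\ldots,m\}}(-1)^{m-|I|}h^0(X,L\otimes A_I),\qquad A_I:=\bigotimes_{i\in I}A_i. $$
\end{theorem}

Here $W=X$ if $m=0$. Taking $A_i=L^{\otimes a}$ gives \eqref{eq: CL} on every normal variety. Other choices of the $A_i$ can do better even when $X$ is smooth (Remark~\ref{rem: products}).

\medskip

We now turn to cycles that are not tame. Define the \emph{wild part} $w(f)$ to be the largest power of $p$ dividing $\deg(f)$, with $w(f):=1$ if $p=0$. If $f$ amplifies by more than its wild part, then all totally-periodic subvarieties can still be bounded.

\begin{theorem}\label{thm: wild}
Let $X$ be a normal projective variety of dimension $n\geq1$ and $L$ a very ample line bundle. Fix an integer $c\geq0$ such that
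\begin{equation}\label{eq: c}
H^i(X,M)=0\quad\text{for all $i>0$ and all line bundles $M$ with $M-cL$ nef.}
\end{equation}
Let $f:X\to X$ be a finite surjective endomorphism, put $w:=w(f)$, and suppose that $f^*L-qL$ is nef for an integer $q>w$. Let $1\leq r\leq n$ and $m=n-r$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
\item The set $T^r_\infty(X,f)$ is finite, and
$$ \sum_{V\in T^r_\infty(X,f)}\deg_L(V)\leq\left(\frac{(n+1)q+c}{q-w}\right)^rw^r\,(L^n). $$
\item If $q\geq(n+1)^2w+c$, and $W$ is the intersection of $m$ general members of $|L|$, then
$$ \sum_{V\in T^r_\infty(X,f)}\deg_L(V)\leq h^0\bigl(W,L^{\otimes w(m+1)}|_W\bigr). $$
In particular, $f$ has at most $h^0(X,L^{\otimes w})$ totally-periodic points.
\end{enumerate}
\end{theorem}

The constant $c$ exists by Fujita's vanishing theorem. For $w=1$, the bound in (2) is \eqref{eq: CL} with $a=1$, so the wild part simply multiplies the twist. On $\PP^n$ we may take $c=0$, and the bound in (2) is
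$$ \binom{w(n-r+1)+r}{r}. $$
The Frobenius map of $\PP^1$ has $q=w$ and infinitely many totally-periodic points, so the inequality $q>w$ must be strict. For polarized endomorphisms, however, it is enough to exclude the powers of $p$.

\begin{theorem}\label{thm: polarized}
Assume $p>0$. Let $X$ be any projective variety of dimension $n\geq1$ and $L$ an ample line bundle. There is a constant $C=C(X,L)$ with the following property. If $f:X\to X$ satisfies $f^*L\equiv qL$ for an integer $q\geq2$ that is not a power of $p$, then for every $1\leq r\leq n$ the set $T^r_\infty(X,f)$ is finite, and
$$ \sum_{V\in T^r_\infty(X,f)}\deg_L(V)\leq 2^{C(1+\log_2w(f))^{2r}}. $$
\end{theorem}

Here $w(f)$ is the $n$-th power of the $p$-part of $q$. Thus the bound does not see the prime-to-$p$ part of $q$. The dependence on the $p$-part cannot be removed, even for separable maps.

\begin{theorem}\label{thm: examples}
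Assume $p>0$. Let $n\geq2$, let $P\geq3$ be a power of $p$, and put $q:=P(P-1)$. There is a separable endomorphism $f$ of $\PP^n$ of algebraic degree $q$ that has at least $P=w(f)^{1/n}$ totally invariant linear subspaces of codimension $r$, for every $2\leq r\leq n$.
\end{theorem}

In particular, separability cannot replace the invertibility of $\deg(f)$ in \eqref{eq: CL}. Favre's question has a negative answer in every positive characteristic, even for separable maps with finitely many totally-periodic subvarieties.

\medskip

Theorem~\ref{thm: tame} is a variation on the trace method of Chang--Luo. The trace on normal varieties was used for Bott vanishing by Kawakami--Totaro \cite{KT25}. We need the trace to be surjective only at general points of the cycles, much as in Schwede's treatment of the Frobenius trace \cite{Sch14}.

The other two bounds need different tools, since the trace may vanish identically. For Theorem~\ref{thm: wild} we use the coefficients of $p$-power index of the characteristic polynomial. These are not additive and give no vanishing theorem. They do turn equations of degree $\tau$ for a totally invariant set into equations of degree about $w\tau/q$, and this forces $\tau$ to be small. The degree-lowering step is similar in spirit to the degree bounds for test ideals in \cite{BMS08}. For Theorem~\ref{thm: polarized} it remains to treat small $q$. There we use a prime $\ell\neq p$ dividing $q$. The local degrees of iterates along totally-periodic subvarieties are divisible by high powers of $\ell$, and we express this divisibility by equations of controlled degree.

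We do not determine the optimal growth in $w(f)$. Remark~\ref{rem: open} lists what is left open.

\section{Preliminaries}\label{sec: preliminaries}

We write line bundles additively when discussing nefness. The degree of a closed set of pure dimension is the sum of the degrees of its components. We use Fujita's vanishing theorem in the following form, valid in every characteristic (\cite[Theorem~(1)]{Fuj83}, \cite[Theorem~1.5]{Kee03}). Given a coherent sheaf $\mathcal F$ and an ample line bundle $L$ on a projective scheme, there is an integer $c_0$ such that $H^i(\mathcal F\otimes M)=0$ for all $i>0$ and all line bundles $M$ with $M-c_0L$ nef.

Let $g$ be a finite surjective endomorphism of degree $d$ of a normal projective variety $X$. The completed local rings of $X$ are normal domains. The \emph{local degree} of $g$ at a point $y$ is
$$ e_g(y):=[\mathrm{Frac}\,\widehat\OO_{X,y}:\mathrm{Frac}\,\widehat\OO_{X,g(y)}]. $$
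It is multiplicative under composition.

Let $\mathrm{Spec}\,R\subseteq X$ be open, with inverse image $\mathrm{Spec}\,S$. For $h\in S$, acting on $\mathrm{Frac}\,S$ over $\mathrm{Frac}\,R$, write
$$ \det(1+hT)=\sum_{i=0}^d\sigma_i(h)T^i. $$
The $\sigma_i(h)$ are integral over $R$, hence lie in $R$, and $\sigma_1$ is the trace $\Tr_g$. We have $\sigma_i(ah)=a^i\sigma_i(h)$ for $a\in R$. Hence, for every line bundle $M$, these maps glue to maps
$$ \sigma_i:H^0(X,g^*M)\to H^0(X,M^{\otimes i}). $$

\begin{lemma}\label{lem: local degrees}
For every point $x\in\mathrm{Spec}\,R$ and every $h\in S$,
\begin{equation}\label{eq: charpoly}
\sum_{g(y)=x}e_g(y)=d,\qquad \sum_{i=0}^d\sigma_i(h)(x)\,T^i=\prod_{g(y)=x}\bigl(1+h(y)T\bigr)^{e_g(y)}.
\end{equation}
Moreover, $e_g$ is upper semicontinuous. In particular, it is constant on a dense open subset of any subvariety.
\end{lemma}

\begin{proof}
Put $K:=\mathrm{Frac}\,\widehat\OO_{X,x}$. Since $S\otimes_R\widehat\OO_{X,x}=\prod_y\widehat\OO_{X,y}$, the $K$-algebra $S\otimes_RK$ is the product of the fields $\mathrm{Frac}\,\widehat\OO_{X,y}$. This gives the first formula. It also shows that $\det(1+hT)$ is a product over $y$, in which $y$ contributes $e_g(y)$ factors $1+h'T$, with $h'$ a conjugate of $h\in\widehat\OO_{X,y}$ in $\overline K$. As $\widehat\OO_{X,x}$ is complete, its integral closure in $\overline K$ is a local ring with residue field $k$. Each $\widehat\OO_{X,x}$-embedding of $\widehat\OO_{X,y}$ into this ring is local. Thus $h'$ reduces to $h(y)$, and the second formula follows.

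For $h\in S$, consider the polynomial $\sum_i(-1)^i\sigma_i(h)(T+h)^{d-i}\in S[T]$. Its value at a point $y$ is
$$ \prod_{g(y')=g(y)}\bigl(T+h(y)-h(y')\bigr)^{e_g(y')}. $$
Some $h$ separates the points of this fiber. Hence $e_g(y)\geq j$ if and only if this value is divisible by $T^j$ for all $h\in S$. That is a closed condition on $y$.
\end{proof}

By \eqref{eq: charpoly}, $\Tr_g(h)(x)=\sum_ye_g(y)h(y)$. This has two consequences. First, if $Z$ is a reduced closed subscheme with $g^{-1}(Z)=Z$ as sets, then $\Tr_g(g_*\II_Z)\subseteq\II_Z$. Second, the set
$$ U_g:=\{x\in X: e_g(y)\text{ is invertible in $k$ for some }y\in g^{-1}(x)\} $$
is the locus where $\Tr_g:g_*\OO_X\to\OO_X$ is surjective, and so is open.

Suppose that $g^{-1}(V)=V$ and that $V$ meets $U_g$, and let $s\geq1$. For a general $x\in V$, the sets $g^{-j}(x)$ with $0\leq j<s$ lie in $U_g$. Choosing preimages one at a time, we get $x\in U_{g^s}$. Conversely, $U_{g^s}\subseteq U_g$. Hence the tameness of a totally-periodic subvariety does not depend on the period used to define it.

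The next lemma is our substitute for the trace when $p$ divides $d$.

\begin{lemma}\label{lem: descent}
Let $g$ be as above, $M$ a line bundle, $Z\subseteq X$ a closed set, and $x\notin Z$ a point. Suppose that for each $y\in g^{-1}(x)$ there is a section of $g^*M$ that is nonzero at $y$ and vanishes at all other points of $g^{-1}(Z\cup\{x\})$. Then some section of $M^{\otimes w(g)}$ vanishes on $Z$ but not at $x$.
\end{lemma}

\begin{proof}
The local degrees over $x$ add up to $d$. Hence there is $y\in g^{-1}(x)$ such that the $p$-part $w'$ of $e:=e_g(y)$ divides $w(g)$; if $p=0$, take any $y$ and $w'=1$. Let $h$ be the section given for this $y$. By \eqref{eq: charpoly}, $\sigma_{w'}(h)$ vanishes on $Z$. Its value at $x$ is the coefficient of $T^{w'}$ in
$$ (1+h(y)T)^e=(1+h(y)^{w'}T^{w'})^{e/w'}, $$
namely $(e/w')h(y)^{w'}\neq0$. The section $\sigma_{w'}(h)^{w(g)/w'}$ has the required properties.
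\end{proof}

We also need two standard facts, on interpolation and on hypersurface sections.

\begin{lemma}\label{lem: interpolation}
Let $X$, $L$, and $c$ be as in Theorem~\ref{thm: wild}. Let $F$ be a finite set that is the common zero set of sections $s_j$ of line bundles $M_j$, for $1\leq j\leq N$. Let $M$ be a line bundle such that $M-\sum_{j\in J}M_j-cL$ is nef whenever $1\leq|J|\leq n$. Then $H^0(X,M)\to\bigoplus_{y\in F}M|_y$ is surjective.

In particular, this holds for every fiber $F=g^{-1}(x)$ of a finite endomorphism $g$, provided that $M-ng^*L-cL$ is nef.
\end{lemma}

\begin{proof}
Let $K_\bullet$ be the Koszul complex of the $s_j$, tensored with $M$, so that $K_0=M$. Let $B_i\subseteq C_i\subseteq K_i$ be its boundaries and cycles. Each $C_i/B_i$ is supported on $F$, and $H^i(X,K_i)=0$ for $1\leq i\leq n$ by \eqref{eq: c}. For these $i$, the sequence $0\to C_i\to K_i\to B_{i-1}\to0$ gives
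$$ H^i(X,B_{i-1})\hookrightarrow H^{i+1}(X,C_i)\simeq H^{i+1}(X,B_i). $$
Therefore $H^1(X,B_0)$ injects into $H^{n+1}(X,B_n)=0$. So $H^0(X,M)$ surjects onto $H^0(X,M/B_0)$, which surjects onto $\bigoplus_{y\in F}M|_y$. For the last assertion, note that $x$ is cut out by sections of $L$, so its fiber is cut out by sections of $g^*L$.
\end{proof}

\begin{lemma}\label{lem: cutting}
Let $L$ be an ample line bundle on a projective variety $X$, and let $Y\subseteq X$ be closed of pure positive dimension. Let $D$ be the common zero set of some sections of $L^{\otimes t}$, where $t\geq1$, and suppose that $D$ contains no component of $Y$. Then $Y\cap D$ lies in a closed set $Y'$ of pure dimension $\dim Y-1$ with $\deg_L(Y')\leq t\deg_L(Y)$.
\end{lemma}

\begin{proof}
A general linear combination of the given sections vanishes identically on no component of $Y$. Let $Y'$ be its zero set in $Y$.
\end{proof}

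Finally, we record some elementary dynamical facts. Part~(1) is contained in the proof of \cite[Proposition~1.5]{CL26}.

\begin{lemma}\label{lem: dynamics}
Let $f$ be a finite surjective endomorphism of a projective variety $X$, and let $L$ be an ample line bundle.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.5em]
\item If $V\in T^r_\infty(X,f)$, then the sets $f^{-s}(V)$ with $s\geq0$ are finitely many members of $T^r_\infty(X,f)$, and $f^{-1}$ permutes them.
\item Let $\nu:\widetilde X\to X$ be the normalization and $\tilde f$ the lift of $f$. Every $V\in T^r_\infty(X,f)$ is the image of some $\widetilde V\in T^r_\infty(\widetilde X,\tilde f)$, and $\deg_L(V)\leq\deg_{\nu^*L}(\widetilde V)$.
\item If $f$ is int-amplified and $c_0$ is an integer, then $(f^s)^*L-c_0L$ is nef for all large $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~(1), suppose that $f^{-b}(V)=V$. Then $f^{-1}(V)=f^{b-1}(V)$, which is irreducible of codimension $r$ and is fixed by $f^{-b}$. The assertion follows by induction.

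For~(2), put $Z:=\nu^{-1}(V)$ and $g:=\tilde f^b$, so that $g^{-1}(Z)=Z$. The map $g$ permutes the components of $Z$ of dimension $\dim V$. Replacing $g$ by an iterate, we may assume that it fixes each of them. Let $\widetilde V$ be one such component. By going-down, every component of $g^{-1}(\widetilde V)$ maps onto $\widetilde V$. It is therefore a component of $Z$ of dimension $\dim V$, and so equals $\widetilde V$. The inequality is the projection formula.

For~(3), choose an ample divisor $H$ and $\epsilon>0$ with $f^*H-(1+\epsilon)H$ nef. Choose $\delta>0$ such that $L-\delta H$ and $H-\delta L$ are nef. Then $(f^s)^*L-\delta^2(1+\epsilon)^sL$ is nef for every $s$.
\end{proof}

\begin{proposition}\label{prop: vanishing}
Let $X$ be a normal projective variety and $f$ an int-amplified endomorphism of degree invertible in $k$. Let $Z$ be a reduced closed subscheme, possibly empty, with $f^{-b}(Z)=Z$ as sets for some $b\geq1$. Then $H^i(X,\II_Z\otimes L)=0$ for all $i>0$ and all ample line bundles $L$.
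\end{proposition}

\begin{proof}
We argue as in the smooth case \cite[Proposition~2.3]{CL26}. For $g=f^{bs}$, the map $\deg(g)^{-1}\Tr_g$ splits $\II_Z\to g_*\II_Z$. Hence $H^i(X,\II_Z\otimes L)$ injects into $H^i(X,\II_Z\otimes g^*L)$. This group is zero for large $s$, by Lemma~\ref{lem: dynamics}(3) and Fujita vanishing.
\end{proof}

\section{Proofs of the main results}

\subsection{Tame cycles}

\begin{proof}[Proof of Theorem~\ref{thm: tame}]
Put $M:=L\otimes A_1\otimes\cdots\otimes A_m$, and let $W$ be the zero scheme of sections $s_i\in H^0(X,A_i)$. By generic flatness and semicontinuity, $h^0(W,M|_W)$ is constant for $(s_1,\ldots,s_m)$ in a dense open set $\Omega$. This constant is the bound to be proved.

We begin with an observation. Let $\mathcal G$ be a coherent sheaf such that no $\mathcal G\otimes L\otimes A_I$ has higher cohomology. Suppose that the $s_i$ are \emph{regular on $\mathcal G$}, meaning that each $s_j$ is a nonzerodivisor on $\mathcal G/(s_1,\ldots,s_{j-1})\mathcal G$. The Koszul complex is then a finite resolution of $(\mathcal G\otimes M)|_W$ by the acyclic sheaves $\bigoplus_{|I|=m-j}\mathcal G\otimes L\otimes A_I$. It stays exact after taking global sections. Hence
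\begin{equation}\label{eq: restriction}
H^0(X,\mathcal G\otimes M)\to H^0(W,(\mathcal G\otimes M)|_W)\quad\text{is surjective},
\end{equation}
and
\begin{equation}\label{eq: alternating}
h^0(W,(\mathcal G\otimes M)|_W)=\sum_I(-1)^{m-|I|}h^0(X,\mathcal G\otimes L\otimes A_I).
\end{equation}

Now let $Z$ be the reduced union of finitely many tame members of $T^r_\infty(X,f)$. By Lemma~\ref{lem: dynamics}(3) and Fujita vanishing, there is an iterate $g$ of $f$ with two properties. Every component of $Z$ is totally invariant under $g$, and for all $I$ the sheaves
$$ g_*\II_Z\otimes L\otimes A_I\qquad\text{and}\qquad g_*\OO_Z\otimes L\otimes A_I $$
have no higher cohomology. The trace induces a map $\theta:g_*\OO_Z\to\OO_Z$, which is surjective over $Z\cap U_g$. By tameness, this open set is dense in $Z$.

Since the $A_i$ are globally generated, we can choose $s_1,\ldots,s_m$ one after the other so that:
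\begin{itemize}
\item the tuple lies in $\Omega$;
\item the $s_i$ are regular on $\OO_Z$ and on $g_*\OO_Z$;
\item $W$ misses $Z\setminus U_g$, which has dimension less than $m$.
\end{itemize}
Then $Y:=Z\cap W$ is a finite scheme of length $(A_1\cdots A_m\cdot Z)$. Consider the maps
\begin{align*}
H^0(X,g_*\OO_X\otimes M)&\to H^0(X,g_*\OO_Z\otimes M)\\
&\to H^0(W,(g_*\OO_Z\otimes M)|_W)\xrightarrow{\ \theta\ }H^0(Y,M|_Y).
\end{align*}
The first is surjective because $H^1(X,g_*\II_Z\otimes M)=0$, and the second by \eqref{eq: restriction}. The third is surjective because both sheaves are supported on the finite subset $Y$ of $U_g$. The composite is $\Tr_g$ followed by restriction to $Y$, so it factors through $H^0(W,M|_W)$. Therefore
$$ (A_1\cdots A_m\cdot Z)\leq h^0(W,M|_W). $$
As $Z$ was arbitrary, the first assertion follows.

If $\deg(f)$ is invertible in $k$, then $U_g=X$ for every iterate $g$, by the first formula in \eqref{eq: charpoly}. So every totally-periodic subvariety is tame. Proposition~\ref{prop: vanishing} with $Z=\varnothing$ shows that the ample line bundles $L\otimes A_I$ have no higher cohomology. We conclude by applying \eqref{eq: alternating} to $\mathcal G=\OO_X$ and a tuple in $\Omega$ that is regular on $\OO_X$.
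\end{proof}

\begin{remark}\label{rem: products}
Let $X=(\PP^1)^n$ and $L=\OO_X(1,\ldots,1)$, and let $\deg(f)$ be invertible in $k$. Take the $A_i$ to be the pullbacks of $\OO_{\PP^1}(1)$ from $m$ distinct factors. Then $W\simeq(\PP^1)^r$, and the bound in Theorem~\ref{thm: tame} is $2^r$. Expanding $L^m$ gives
$$ \sum_{V\in T^r_\infty(X,f)}\deg_L(V)\leq 2^r\,\frac{n!}{r!}. $$
Products of power maps attain this value for every $r$. For $r=1$ it is $2\cdot n!$, whereas \eqref{eq: CL} gives $n!(n+3)/2$; see \cite[Remark~3.1]{CL26}.
\end{remark}

\begin{remark}
Theorem~\ref{thm: tame} fails without normality. Assume $p\neq2,3$, and let $X$ be the nodal cubic obtained from $\PP^1$ by identifying $1$ and $-1$. The map $z\mapsto z^3$ descends to $X$, and $0$ and $\infty$ are totally invariant. However, a line bundle of degree one on $X$ has $h^0=1$. For non-normal $X$ one should apply the theorem to the normalization, using Lemma~\ref{lem: dynamics}(2).
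\end{remark}

\subsection{Wild degrees}

Let $X$, $L$, and $c$ be as in Theorem~\ref{thm: wild}. For a closed set $Z\subseteq X$, let $\tau(Z)$ be the least $t\geq1$ such that $Z$ is the common zero set of some sections of $L^{\otimes t}$. The key estimate requires no invariance.

\begin{proposition}\label{prop: contraction}
Let $f:X\to X$ be a finite surjective endomorphism such that $f^*L-qL$ is nef for an integer $q\geq1$. Then every closed set $Z\subseteq X$ satisfies
$$ \tau(Z)\leq w(f)\left(n+\left\lceil\frac{\tau(f^{-1}(Z))+c}{q}\right\rceil\right). $$
\end{proposition}

\begin{proof}
Put $\tau:=\tau(f^{-1}(Z))$ and $t:=n+\lceil(\tau+c)/q\rceil$. Let $x\notin Z$ and $y\in f^{-1}(x)$. There is a section $h_0$ of $L^{\otimes\tau}$ that vanishes on $f^{-1}(Z)$ but not at $y$. For the line bundle $M:=f^*L^{\otimes t}\otimes L^{\otimes(-\tau)}$, the class
$$ M-nf^*L-cL=(t-n)f^*L-(\tau+c)L $$
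is nef. By Lemma~\ref{lem: interpolation}, some section $h_1$ of $M$ is nonzero at $y$ and vanishes on the rest of $f^{-1}(x)$.

The products $h_0h_1\in H^0(X,f^*L^{\otimes t})$, one for each $y$, satisfy the hypothesis of Lemma~\ref{lem: descent}. Hence some section of $L^{\otimes tw(f)}$ vanishes on $Z$ but not at $x$. Since $x\notin Z$ was arbitrary, $\tau(Z)\leq tw(f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: wild}]
By Lemma~\ref{lem: dynamics}(1), it suffices to bound $\deg_L(Z)$ when $Z$ is a nonempty finite union of members of $T^r_\infty(X,f)$ with $f^{-1}(Z)=Z$. Put $\tau:=\tau(Z)$ and $j:=\lceil(\tau+c)/q\rceil$. Proposition~\ref{prop: contraction} gives
\begin{equation}\label{eq: bootstrap}
\tau\leq w(n+j).
\end{equation}

For~(1), we use $j\leq1+(\tau+c)/q$ in \eqref{eq: bootstrap} and obtain
$$ \tau\leq w\,\frac{(n+1)q+c}{q-w}. $$
Apply Lemma~\ref{lem: cutting} $r$ times with $D=Z$, starting from $Y=X$. This produces a closed set of pure codimension $r$ that contains $Z$ and has degree at most $\tau^r(L^n)$. Hence $\deg_L(Z)\leq\tau^r(L^n)$, which proves~(1).

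For~(2), we first show that $j=1$. If $j\geq2$, then the inequality $q\geq(n+2)w+c$ and \eqref{eq: bootstrap} give
$$ (j-1)q\geq(j-1)(n+2)w+c\geq(n+j)w+c\geq\tau+c. $$
This contradicts the definition of $j$. Thus $j=1$ and $\tau\leq(n+1)w$. In particular,
\begin{equation}\label{eq: room}
q\geq n\tau+c.
\end{equation}

Since $L$ is very ample and $W$ is general, $Y:=Z\cap W$ consists of $\deg_L(Z)$ distinct points. The finite set $f^{-1}(Y)=Z\cap f^{-1}(W)$ is the common zero set of some sections of $L^{\otimes\tau}$ and $m$ sections of $f^*L$. By \eqref{eq: room}, the class
$$ (m+1-a)f^*L-(b\tau+c)L $$
is nef whenever $0\leq a\leq m$ and $0\leq b\leq n$. Lemma~\ref{lem: interpolation} therefore shows that sections of $f^*L^{\otimes(m+1)}$ take arbitrary values on $f^{-1}(Y)$.

For each $x\in Y$, apply Lemma~\ref{lem: descent} to $x$ and $Y\setminus\{x\}$. We obtain a section of $L^{\otimes w(m+1)}$ that vanishes at every point of $Y$ except $x$. These $\deg_L(Z)$ sections are linearly independent on $Y$, and hence on $W$. This proves~(2).
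\end{proof}

\subsection{Polarized endomorphisms}

We keep $X$, $L$, and $c$ as in Theorem~\ref{thm: wild}. When $q\leq w(f)$, Proposition~\ref{prop: contraction} no longer lowers degrees, and we use the prime-to-$p$ part of $q$ instead. For a finite surjective endomorphism $g$ and an integer $N\geq1$, set
$$ D(g,N):=\{x\in X: N\text{ divides }e_g(y)\text{ for every }y\in g^{-1}(x)\}. $$

\begin{lemma}\label{lem: divisibility locus}
Suppose that $g^*L-L$ is nef, and that $N$ is invertible in $k$ and divides $d:=\deg(g)$. Then $D(g,N)$ is the common zero set of some sections of $L^{\otimes(n+c)d}$. In particular, it is closed.
\end{lemma}

\begin{proof}
Put $M:=L^{\otimes(n+c)}$, and let $h\in H^0(X,g^*M)$. Since $N$ is invertible in $k$, there are unique sections $\rho_i(h)\in H^0(X,M^{\otimes i})$, with $\rho_0(h)=1$, such that
$$ \Bigl(\sum_{i\geq0}\rho_i(h)T^i\Bigr)^N=\sum_{i=0}^d\sigma_i(h)T^i $$
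as formal power series. We claim that $D(g,N)$ is the common zero set of the $\rho_i(h)$, for all $h$ and all $d/N<i\leq d$. Multiplying these by sections of $M^{\otimes(d-i)}$ then proves the lemma.

If $x\in D(g,N)$, then \eqref{eq: charpoly} shows that $\sum_i\rho_i(h)(x)T^i$ equals the product of the $(1+h(y)T)^{e_g(y)/N}$. This is a polynomial of degree at most $d/N$.

Conversely, let $x$ be a common zero, and let $y\in g^{-1}(x)$. The class $g^*M-ng^*L-cL=c(g^*L-L)$ is nef. By Lemma~\ref{lem: interpolation}, we may choose $h$ to be nonzero at $y$ and zero on the rest of the fiber. Put $\varphi(T):=\sum_{i\leq d/N}\rho_i(h)(x)T^i$. Then
$$ \varphi(T)^N\equiv(1+h(y)T)^{e_g(y)}\pmod{T^{d+1}}. $$
Both sides are polynomials of degree at most $d$, so they are equal. Comparing degrees shows that $N$ divides $e_g(y)$.
\end{proof}

\begin{proposition}\label{prop: small q}
Assume $p>0$. Let $f^*L\equiv qL$, where $q\geq2$ is an integer that is not a power of $p$. Put $C_0:=1+n+\log_2(n+c)$ and $C_1:=1+\log_2(L^n)$. Then for $1\leq r\leq n$,
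$$ \sum_{V\in T^r_\infty(X,f)}\deg_L(V)\leq2^{2C_1(C_0\log_2q)^{2r}}. $$
\end{proposition}

\begin{proof}
Fix a prime $\ell\neq p$ dividing $q$. Let $v_\ell$ be the $\ell$-adic valuation, and put $\alpha:=v_\ell(q)\geq1$ and $\Lambda:=(C_0\log_2q)^r$.

\emph{Step 1: a degree formula.} Let $s\geq1$ and $g:=f^s$, so that $\deg(g)=q^{sn}$. Let $\Gamma$ be a subvariety of codimension $j$. By going-down, each component $\Gamma_i$ of $g^{-1}(\Gamma)$ maps onto $\Gamma$. Let $d_i$ and $p^{a_i}$ be the separable and inseparable degrees of $\Gamma_i\to\Gamma$, and let $e_i$ be the general value of $e_g$ on $\Gamma_i$. Lemma~\ref{lem: local degrees}, applied at a general point of $\Gamma$, and the projection formula give
$$ q^{sn}=\sum_ie_id_i,\qquad d_ip^{a_i}\deg_L(\Gamma)=q^{s(n-j)}\deg_L(\Gamma_i). $$
Eliminating the $d_i$, we find
\begin{equation}\label{eq: degree formula}
q^{sj}\deg_L(\Gamma)=\sum_ie_i\,p^{-a_i}\deg_L(\Gamma_i).
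\end{equation}
As $\ell\neq p$, it follows that
\begin{equation}\label{eq: obstruction}
\Gamma\subseteq D(f^s,\ell^\beta)\quad\Longrightarrow\quad v_\ell(\deg_L(\Gamma))\geq\beta-\alpha sj.
\end{equation}

\emph{Step 2: cutting down.} For an integer $u\geq0$, let $\mathcal V_u$ be the set of subvarieties of codimension $r$ that are contained in $D(f^s,\ell^{\alpha sr-u})$ for every $s>u$. We claim that
\begin{equation}\label{eq: Vu}
\sum_{V\in\mathcal V_u}\deg_L(V)\leq2^{\Lambda(u+C_1)}.
\end{equation}

For $0\leq j\leq r$, we construct a closed set $Y_j$ of pure codimension $j$ and degree at most $\delta_j$ that contains every member of $\mathcal V_u$. Start with $Y_0:=X$ and $\delta_0:=(L^n)$. Given $Y_j$ with $j<r$, put
$$ s:=u+1+\lfloor\log_2\delta_j\rfloor,\qquad D:=D(f^s,\ell^{\alpha sr-u}). $$
If $D$ contained a component $\Gamma$ of $Y_j$, then \eqref{eq: obstruction} would give
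$$ v_\ell(\deg_L(\Gamma))\geq\alpha s(r-j)-u\geq s-u>\log_2\delta_j, $$
which is impossible. Lemmas~\ref{lem: divisibility locus} and~\ref{lem: cutting} therefore provide $Y_{j+1}\supseteq Y_j\cap D$, with
$$ \delta_{j+1}:=(n+c)q^{sn}\delta_j. $$

The numbers $\lambda_j:=u+1+\log_2\delta_j$ satisfy $\lambda_j\geq s\geq1$. Hence
$$ \lambda_{j+1}\leq\lambda_j+\log_2(n+c)+n\lambda_j\log_2q\leq(C_0\log_2q)\lambda_j. $$
Thus $\log_2\delta_r\leq\Lambda\lambda_0=\Lambda(u+C_1)$. The members of $\mathcal V_u$ are components of $Y_r$, so \eqref{eq: Vu} holds.

\emph{Step 3: totally-periodic subvarieties.} Let $V\in T^r_\infty(X,f)$. By Lemma~\ref{lem: dynamics}(1), $V_s:=f^{-s}(V)$ is irreducible. By \eqref{eq: degree formula}, the general value $e$ of $e_{f^s}$ on $V_s$ satisfies
$$ v_\ell(e)=\alpha sr+v_\ell(\deg_L(V))-v_\ell(\deg_L(V_s)). $$
Since the sets $D(f^s,\ell^{\alpha sr-u})$ are closed, we obtain the following criterion:
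\begin{equation}\label{eq: criterion}
v_\ell(\deg_L(V_s))\leq v_\ell(\deg_L(V))+u\ \text{ for all }s\quad\Longrightarrow\quad V\in\mathcal V_u.
\end{equation}

The degrees may vary along an orbit, so we use \eqref{eq: criterion} twice. In each finite orbit of $f^{-1}$ on $T^r_\infty(X,f)$, choose a member for which $v_\ell\circ\deg_L$ is largest. It lies in $\mathcal V_0$ by \eqref{eq: criterion}, so its degree is at most $2^{\Lambda C_1}$ by \eqref{eq: Vu}. Consequently,
$$ v_\ell(\deg_L(V))\leq u_0:=\lfloor\Lambda C_1\rfloor\qquad\text{for every }V\in T^r_\infty(X,f). $$
Now \eqref{eq: criterion} gives $T^r_\infty(X,f)\subseteq\mathcal V_{u_0}$. Since $\Lambda(u_0+C_1)\leq2C_1\Lambda^2$, the proposition follows from \eqref{eq: Vu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: polarized}]
By Lemma~\ref{lem: dynamics}(2), we may assume that $X$ is normal. We may also replace $L$ by a very ample power. Neither step changes $q$ or $w:=w(f)$. Fix $c$ as in \eqref{eq: c}.

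If $q\geq2w$, then Theorem~\ref{thm: wild}(1) bounds the total degree by $((2n+2+c)w)^r(L^n)$. If $q<2w$, then $\log_2q<1+\log_2w$, and we apply Proposition~\ref{prop: small q}. Both bounds are at most $2^{C(1+\log_2w)^{2r}}$, for a constant $C$ depending only on $n$, $c$, and $(L^n)$.
\end{proof}

\section{Examples in wild degree}

\begin{proof}[Proof of Theorem~\ref{thm: examples}]
Put $N:=P-1$. Then $N\geq2$ is prime to $p$, and $q=NP$. On $\mathbf A^n$, with coordinates $x,y,z_3,\ldots,z_n$, set
$$ u:=y^P-y-x^N $$
and
$$ f:=\bigl(u^N,\ (y+x^N)^P+xu,\ z_3^q+uz_3,\ \ldots,\ z_n^q+uz_n\bigr). $$
Since $N<P$ and $P+1<q$, every coordinate has degree $q$, and the top-degree parts are $y^q,x^q,z_3^q,\ldots,z_n^q$. Hence $f$ extends to an endomorphism of $\PP^n$ of algebraic degree $q$ with $f^{-1}(\mathbf A^n)=\mathbf A^n$. Its wild part is $P^n$.

We have
$$ d(u^N)\wedge d\bigl((y+x^N)^P+xu\bigr)=Nu^N\,du\wedge dx=Nu^N\,dx\wedge dy. $$
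So the Jacobian determinant of $f$ is $Nu^{N+n-2}\neq0$, and $f$ is separable.

For $a\in\mathbb F_P$ and $2\leq r\leq n$, let $V_{a,r}\subseteq\mathbf A^n$ be given by
$$ x=0,\qquad y=a,\qquad z_i=0\quad(3\leq i\leq r). $$
Consider a point that $f$ maps into $V_{a,r}$. The first coordinate gives $u=0$, that is, $y+x^N=y^P$. The second then gives $y^{P^2}=a=a^{P^2}$, so $y=a$. It follows that $x^N=a^P-a=0$, and that $z_i^q=0$ for $3\leq i\leq r$. Hence $f^{-1}(V_{a,r})\subseteq V_{a,r}$, and the reverse inclusion is immediate. Since $f$ is flat, hence open, inverse image commutes with closure. The closures of the $V_{a,r}$ in $\PP^n$ are therefore $P$ distinct totally invariant linear subspaces of codimension $r$.
\end{proof}

\begin{remark}
In these examples $q<w(f)$. The dependence on $w(f)$ is also necessary in the range of Theorem~\ref{thm: wild}, however large $q$ is. Let $P>1$ be a power of $p$, let $N\geq2$ be any integer prime to $p$, and put $q:=NP$. The map
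$$ f(x,y)=\bigl(x^q,\ (y^P-x)^N+x^N\bigr) $$
extends to an endomorphism of $\PP^2$ with $w(f)=P^2$. It satisfies $f^*(y^P-x)=(y^P-x)^q$. Thus it has a totally invariant integral curve of degree $P$.
\end{remark}

\section{Further applications}

The bound \eqref{eq: CL} involves a very ample multiple of $L$. Proposition~\ref{prop: vanishing} also gives a bound that depends only on the dimension and the volume, whatever the singularities.

\begin{corollary}
Let $X$ be any projective variety of dimension $n\geq1$, $L$ an ample line bundle, and $f$ an int-amplified endomorphism of degree invertible in $k$. Then for $1\leq r\leq n$ and $m=n-r$,
$$ \sum_{V\in T^r_\infty(X,f)}\deg_L(V)\leq2^m\bigl((m+1)^n(L^n)+n\bigr). $$
\end{corollary}

\begin{proof}
By Lemma~\ref{lem: dynamics}(2), we may assume that $X$ is normal. Let $Z$ be the reduced union of finitely many members of $T^r_\infty(X,f)$, and put $\chi_Z(t):=\chi(Z,L^{\otimes t}|_Z)$. For $t\geq1$, Proposition~\ref{prop: vanishing} gives
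$$ \chi_Z(t)=h^0(X,L^{\otimes t})-h^0(X,\II_Z\otimes L^{\otimes t}). $$
The $\Delta$-genus of a polarized variety is nonnegative \cite[Chapter~I, Theorem~4.2]{Fuj90}; that is, $h^0(X,M)\leq(M^n)+n$ for every ample line bundle $M$. Hence $0\leq\chi_Z(t)\leq t^n(L^n)+n$ for $t\geq1$. The result follows from the identity
$$ \deg_L(Z)=\sum_{j=0}^m(-1)^j\binom mj\chi_Z(m+1-j), $$
which holds because $\chi_Z$ is a polynomial with leading term $\deg_L(Z)t^m/m!$.
\end{proof}

\begin{remark}\label{rem: open}
Three questions remain open.

First, we do not know whether the bound of Theorem~\ref{thm: wild}(2), or any bound polynomial in $w(f)$, holds throughout the range of Theorem~\ref{thm: polarized}. Our upper bound is polynomial for $q>w(f)$ and only quasi-polynomial otherwise, while our lower bound is $w(f)^{1/n}$.

Second, for int-amplified endomorphisms covered by neither Theorem~\ref{thm: wild} nor Theorem~\ref{thm: polarized}, we bound only the tame cycles.

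Third, for smooth $X$ and invertible degree, toric examples suggest the bound $(c_r(T_X)\cdot L^{n-r})$, which we do not prove. By Theorem~\ref{thm: examples}, no bound depending only on $X$ and $L$ can hold for all separable polarized endomorphisms.
\end{remark}

\end{document}
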